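# Which 3nj-symbols of su_q(1,1) are orthogonal polynomials?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genest, Iliev and Vinet showed that the recoupling coefficients between two particular couplings of $d$ discrete series representations of $su_q(1,1)$ are the Gasper–Rahman $q$-Racah polynomials. We determine all pairs of couplings, with arbitrary bracketing and braiding, whose recoupling coefficients form a system of polynomials graded by total degree. We also determine the pairs for which the dual functions are polynomials as well. Without braiding, only the Genest–Iliev–Vinet pair has this property, up to dihedral symmetry. With braiding, there is a bispectral family in $d-2$ variables for every element of the braid group $B_{d-2}$.

## 1. Introduction

**Known results.** The main theorem of Genest, Iliev and Vinet [1] identifies the Gasper–Rahman polynomials [2] as the $3nj$-symbols between the couplings $(\cdots((12)3)\cdots d)$ and $1(\cdots((23)4)\cdots d)$. These polynomials are bispectral, and their duals are again orthogonal polynomials [3]. The strongest related results I know are the following.

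- Scarabotti [4] studied connection coefficients between general planar binary trees. He expressed them through one-variable $q$-Racah polynomials by successive rebracketings.
- At $q=1$, Iliev and Xu [5] treated all permutations of four factors, and cyclic permutations of any number of factors.
- Crampé, Frappat, Gaboriaud and Ragoucy [6] constructed a second bispectral family in two variables, the Griffiths polynomials of $q$-Racah type. These deform polynomials related to $9j$-symbols. Baseilhac and Crampé [7] recently obtained further bivariate overlap functions from the quantum loop algebra.
- Intermediate Casimir operators correspond to curves on a punctured sphere [8], and the braid group acts on the algebra they generate [9]. We use this language.

These works compute or construct families. To my knowledge, it has not been determined which $3nj$-symbols are polynomials.

**What is new.** Theorem 1 gives a necessary and sufficient condition for polynomiality. It covers every $d$, every pair of couplings, and the whole parameter range of [1], with no genericity assumption. Theorem 2 classifies the pairs that are polynomial in both directions. It extends the main theorem of [1] from the identity braid to all of $B_{d-2}$, which gives infinitely many bispectral families in any number $r\ge2$ of variables. Corollary 3 is a converse to the theorem of [1].

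## 2. Setting and results

### 2.1 Representations

Fix $0<q<1$ and $d\ge3$. Put $r=d-2$ and $[x]=1-q^x$.

We use the generators $A_0,A_\pm$ of [1]. On a tensor product, $A_0$ acts additively and $A_\pm$ acts as $A_\pm\otimes1+q^{A_0}\otimes A_\pm$. The real module $V_\lambda$ of *weight* $\lambda$ has basis $v_0,v_1,\dots$ and
$$A_0v_j=(j+\tfrac\lambda2)v_j,\qquad A_-v_j=[j]\,v_{j-1},\qquad A_+v_j=\frac{q^{1/2}[j+\lambda]}{(1-q)^2}\,v_{j+1}.$$
It is irreducible and unitarizable for $\lambda>0$, and $V_{\alpha+1}$ is the module $V^{(\alpha)}$ of [1]. The rescaled Casimir operator $\Omega$ acts on it by
$$\omega(\lambda)=q^{(\lambda-1)/2}+q^{(1-\lambda)/2}.$$
Let $E\subset V_{-1}$ be the two-dimensional submodule spanned by $v_0,v_1$. We use three standard facts.

**(F1) Coupling.** For $\lambda,\mu>0$ we have $V_\lambda\otimes V_\mu=\bigoplus_{n\ge0}V_{\lambda+\mu+2n}$. For $\lambda>1$ we have $E\otimes V_\lambda=V_{\lambda-1}\oplus V_{\lambda+1}$. We normalize the embeddings $\Phi_n:V_{\lambda+\mu+2n}\to V_\lambda\otimes V_\mu$ by
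$$\Phi_n(v_0)=v_n\otimes v_0-q^{1-n-\lambda/2}\frac{[n]}{[1]}\,v_{n-1}\otimes v_1+\cdots.\tag{1}$$
For $E\otimes V_\lambda$, applying $A_+$ gives
$$\begin{aligned}\Phi_0(v_n)&=-\frac{q^{-(n+1)/2}}{[\lambda-1]}\Big([n]\,v_1\otimes v_{n-1}-q^{1/2}[\lambda+n-1]\,v_0\otimes v_n\Big),\\ \Phi_1(v_{n-1})&=q^{(1-n)/2}\big(v_1\otimes v_{n-1}-q^{1/2}v_0\otimes v_n\big).\end{aligned}\tag{2}$$

**(F2) Braiding** (see [10]). The universal $R$-matrix and ribbon element give these modules and their tensor products a natural braiding $\check R$ and a twist $\theta$. They satisfy $\check R^2=\theta_{X\otimes X'}(\theta_X\otimes\theta_{X'})^{-1}$, and $\theta=q^{-\lambda(\lambda-2)/4}$ on $V_\lambda$. We let $\check R$ represent the counterclockwise half twist. On $V_\lambda\otimes E$,
$$\begin{aligned}\check R(v_n\otimes v_0)&=q^{(\lambda+2n)/4}\,v_0\otimes v_n,\\ \check R(v_{n-1}\otimes v_1)&=q^{(2-\lambda-2n)/4}\big(v_1\otimes v_{n-1}-q^{1/2}[\lambda+n-1]\,v_0\otimes v_n\big).\end{aligned}\tag{3}$$

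**(F3) Three factors.** For three weights greater than 1, the matrix between the two bracketings is given by $q$-Racah polynomials [1, Proposition 5]. By their recurrence and difference equation, each intermediate Casimir operator is irreducible tridiagonal in the eigenbasis of the other. An eigenvector of such a matrix has nonzero first and last coordinates. Hence the first and last rows and columns of the recoupling matrix contain no zeros.

### 2.2 Coupling schemes

Fix $\lambda_1,\dots,\lambda_d>1$, which is the range $\alpha_i>0$ of [1]. Let $W=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_d}$. Let $H_N\subset\ker A_-$ be the space of lowest weight vectors of weight $\Lambda=\sum_i\lambda_i+2N$. Its dimension is $\binom{N+r}{r}$.

Puncture the Riemann sphere at $1,\dots,d,\infty$. A *curve* is an isotopy class of simple closed curves with at least two punctures on each side. Its *inside* is the side not containing $\infty$. The geometric intersection number $i(\cdot,\cdot)$ of two curves is always even. We use standard facts about curves from [11].

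The *round* curve $\gamma_{i,j}$ is a circle enclosing $i,\dots,j$. Let $\Omega_{\gamma_{i,j}}$ be the Casimir operator of these factors. By (F2), a braid $\beta\in B_d$ gives an isomorphism from a reordered tensor product onto $W$. For $\gamma=\beta\gamma_{i,j}$ put $\Omega_\gamma=\beta\,\Omega_{\gamma_{i,j}}\beta^{-1}$. This depends only on $\gamma$. Indeed, $\theta$ separates the weights $\ge1$, so $\Omega_\gamma$ is a function of the operator representing the Dehn twist about $\gamma$.

A *scheme* $S$ is a pants decomposition: a set of $r$ distinct disjoint curves, cutting the sphere into $r+1$ pairs of pants. Round schemes are the bracketings of $W$. Every scheme is the image of a round one under a braid.

Composing the maps $\Phi_n$, and then applying the braid, gives a basis $e^S_m$ of $H_N$. The index $m=(m_Y)$ assigns a nonnegative integer to each pair of pants $Y$, with $|m|=N$. For $s\in S$ put
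$$\ell_s(m)=\sum_{Y\text{ inside }s}m_Y,\qquad \lambda_s(m)=2\ell_s(m)+\sum_{i\text{ inside }s}\lambda_i,\qquad x_s(m)=\omega(\lambda_s(m)).$$
Then $\Omega_se^S_m=x_s(m)e^S_m$, and these equations determine the basis up to scalars. The $3nj$-symbols of two schemes $T,S$ are defined by
$$e^S_m=\sum_nR_m(n)\,e^T_n .$$

Let $\mathcal P_k$ be the space of polynomials of total degree at most $k$ in the $r$ variables $x=(x_t)_{t\in T}$.

**Definition.** The pair $(T,S)$ is *polynomial at level $N$*, with *base* $m^\circ$, if there are polynomials $P_m$ such that
$$R_m(n)=R_{m^\circ}(n)\,P_m(x(n))\qquad\text{for all }m,n,$$
and, for each $k\le N$, the $P_m$ of degree at most $k$ form a basis of $\mathcal P_k$.

This is the form of the result in [1]. It does not depend on how the bases are normalized. Equivalently, $P\mapsto P(\Omega_T)e^S_{m^\circ}$ is an isomorphism $\mathcal P_N\to H_N$ that sends each $\mathcal P_k$ onto a span of vectors $e^S_m$. Here $\Omega_T=(\Omega_t)_{t\in T}$.

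### 2.3 Results

An *ear* of $S$ is a pair of pants containing two punctures, one of which may be $\infty$. Its *rim* is its boundary curve, and its *core* is the simple arc in it joining the two punctures. The ear is *transversal to $T$* if its rim $s$ satisfies $i(s,t)=2$ for every $t\in T$.

**Theorem 1.** *For any two schemes $T,S$ the following are equivalent.*

1. *$(T,S)$ is polynomial at infinitely many levels.*
2. *$(T,S)$ is polynomial at every level.*
3. *$S$ has an ear $Y$ transversal to $T$.*

*In this case the index with $m^\circ_Y=N$ is a base, and $\deg P_m=N-m_Y$. Each $P_m$ is orthogonal to all polynomials of lower degree for a positive weight on the points $x(n)$. The weight depends on $S$ only through $Y$. For large $N$, every base arises in this way from a transversal ear.*

Let
$$T_0=\{\gamma_{1,2},\dots,\gamma_{1,d-1}\},\qquad S_0=\{\gamma_{2,3},\dots,\gamma_{2,d}\}$$
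be the pair studied in [1]. Let $B_r\subset B_d$ be the braid group on the strands $3,\dots,d$.

**Theorem 2.**

(a) *Both $(T,S)$ and $(S,T)$ are polynomial at every level if and only if an orientation-preserving homeomorphism of the sphere, permuting the $d+1$ punctures, takes $(T,S)$ to $(T_0,\beta S_0)$ for some $\beta\in B_r$.*

(b) *The polynomials $P^\beta_m$ of $(T_0,\beta S_0)$ are orthogonal to all polynomials of lower degree for the Gasper–Rahman weight. Two distinct braids give different polynomial bases for all large $N$, even up to order and scaling.*

(c) *Each family satisfies $r$ recurrence relations in $m$ and $r$ difference equations in $n$, with shifts bounded independently of $N$. For $d\ge4$, the largest shift is unbounded as $\beta$ varies.*

The braid $\beta=1$ gives the polynomials of [1]. For $d=4$, a single crossing gives a $q$-analogue of the $9j$-symbol, and I claim no novelty for that example (compare [6]). The braiding is not unitary for real $q$, so mutual orthogonality within one degree is not asserted for braided schemes.

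To describe the unbraided case, regard the $d+1$ gaps between consecutive punctures on $\mathbb R\cup\{\infty\}$ as the vertices of a polygon. A round curve passes through two gaps, so it is a diagonal. Round schemes are triangulations, and pairs of pants are triangles. Two round curves have intersection number 2 if the diagonals cross, and 0 otherwise. A *fan* is a triangulation whose diagonals share a vertex.

**Corollary 3.** *A pair $(T,S)$ of bracketings is polynomial at every level if and only if $T$ is the fan at some vertex and $S$ has no diagonal at that vertex. It is polynomial in both directions if and only if it is a dihedral image of $(T_0,S_0)$.*

## 3. The matrix of a Casimir operator

Fix a scheme $S$ and write $e_m=e^S_m$. For $\delta\in\mathbb Z^S$, define $m+\delta$ by $|m+\delta|=|m|$ and $\ell_s(m+\delta)=\ell_s(m)+\delta_s$. Let $\varepsilon_s$ be the unit vectors of $\mathbb Z^S$. Call $m$ *$C$-deep* if all $m_Y\ge C$.

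**Proposition 4.** *Let $\gamma$ be a curve, let $k_s=i(\gamma,s)/2$, and write $\Omega_\gamma e_m=\sum_\delta g_\delta(m)e_{m+\delta}$. There is a constant $C$, independent of $N$, such that:*

(a) *$g_\delta(m)=0$ unless $|\delta_s|\le k_s$ for all $s$.*

(b) *On $C$-deep indices, $g_\delta$ is a rational function of the $q^{m_Y/2}$ with nonvanishing denominator.*

(c) *If $|\delta_s|=k_s$ for all $s$, then $g_\delta(m)\ne0$ for every $C$-deep $m$.*

(d) *If $k_s>0$, the rational function $g_{-k+\varepsilon_s}$ is not identically zero.*

Statements like (a)–(c) are known for curve operators in skein theory [12, 13]. We need them for discrete series representations, together with (d), so we give a full proof. The idea of carrying a two-dimensional representation along the curve comes from the theory of Verlinde loop operators [14].

*Proof.* The case $\gamma\in S$ is trivial. After applying a braid, we may assume that $S$ is round. If $\gamma$ lies inside some $s\in S$, then $\Omega_\gamma$ is an intertwiner of the factors inside $s$, and we may discard the other factors. So assume that $\gamma$ crosses a boundary curve of the outermost pair of pants.

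**Step 1. An extra strand.** Add to the circles of $S$ a small circle around each finite puncture, and one large outer circle. Every pair of pants now has one outer and two inner circles. Mark the leftmost point of each circle, and let $o$ be the marked point of the large circle.

A loop based at $o$ defines a pure braid with one extra strand. Colouring this strand by $E$ gives an operator on $E\otimes W$. We regard a path between marked points as a loop by joining its ends to $o$ through the upper half-plane.

Put $\gamma$ in minimal position with $S$. Join $o$ to $\gamma$ by a simple tail in the outermost pair of pants, meeting $\gamma$ only at its end. Let $\xi$ be the resulting counterclockwise loop, and let $M$ be $q^{-1/2}$ times its operator. Then
$$M+M^{-1}=1\otimes\Omega_\gamma.\tag{4}$$
To see this, conjugate by a braid to reduce to a round curve $\gamma_{1,j}$ with a straight tail. By (F2), $q^{-1/2}\check R^2$ has eigenvalue $q^{\mp(\lambda-1)/2}$ on $V_{\lambda\pm1}\subset E\otimes V_\lambda$. This gives (4).

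The lowest weight vectors of weight $\Lambda-1$ in $E\otimes W$ form the direct sum of $v_0\otimes H_N$ and a copy of $H_{N-1}$, embedded by $\Phi_1$. The operator $1\otimes\Omega_\gamma$ preserves both summands. Let $M_p$ be the diagonal block of $M^p$ on the first summand. Then (4) gives
$$\Omega_\gamma=M_1+M_{-1},\qquad M_1\Omega_\gamma=M_2+1.\tag{5}$$
Write $M_pe_m=\sum_\delta M_{p,\delta}(m)e_{m+\delta}$.

**Step 2. Local bases.** Each circle gives a basis of the lowest weight vectors of $E\otimes W$, as follows. Insert $E$ just to the left of the factors inside the circle, and couple it to their product. Otherwise couple according to $S$. Finally, move $E$ to the far left using $\check R$.

Label each circle by its weight minus 1. The circle carrying $E$ has two labels, an inner and an outer one, which differ by $\pm1$. A full turn of $E$ around this circle is diagonal in this basis.

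Fix a pair of pants. The *far label* of one of its circles is the label on the side away from the pants. Call the far labels $a$ (outer circle), $b$ (left inner circle) and $c$ (right inner circle). By naturality, moving $E$ within the pants preserves $a,b,c$ and the labels of all other circles. Carrying $E$ across a circle changes the label of that circle by $\pm1$.

The loop $\xi^p$ crosses $s$ exactly $2|p|k_s$ times, and the label of $s$ changes in total by $2\delta_s$. Hence
$$M_{p,\delta}=0\quad\text{unless }|\delta_s|\le|p|k_s\text{ for all }s.\tag{6}$$
With (5), this proves (a).

The motion within one pair of pants takes place in the space of lowest weight vectors of weight $a+1$ in $E\otimes V_{b+1}\otimes V_{c+1}$. Here $a=b+c+2n$. If $m$ is deep enough and $|p|\le2$, then $n\ge1$ all along $\xi^p$, so this space has dimension two.

For $x\in\{a,b,c\}$, let $u_x^\pm$ be the basis vector in which $E$ is on the corresponding circle and the other label of that circle is $x\pm1$. A *unit* is a nonzero constant times a monomial in the $q^{\pm m_Y/2}$. We write $\doteq$ for equality up to a unit.

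A lowest weight vector is determined by its coefficients on $v_1\otimes v_{n-1}\otimes v_0$ and $-q^{1/2}v_0\otimes v_n\otimes v_0$. In these coordinates,
$$u_x^+\doteq f_x^+,\qquad u_x^-\doteq f_x^-/[x],\tag{7}$$
where
$$\begin{aligned}f_a^+&=(0,1),&f_a^-&=([a],\,[b+n]),\\ f_b^+&=(1,1),&f_b^-&=([n],\,[b+n]),\\ f_c^+&=(1,[b+n]),\qquad&f_c^-&=([n],\,[n]+[b+n]-[a]).\end{aligned}$$

The first row holds because $v_n\otimes v_0$ has coefficient $[b+n]/[a]$ in $\Phi_{n-1}(v_1)$. The second row is (2). For the third row, (1) and (2) show that before braiding, the components with last factor $v_0$ are
$$v_{n-1}\otimes v_1\qquad\text{and}\qquad v_n\otimes v_0+q^{-n-(b+1)/2}\frac{[n]}{[c]}\,v_{n-1}\otimes v_1 .$$
Now apply (3) and the identity $[n][b+n]-q^{b+2n}[c]=[n]+[b+n]-[a]$.

Direct calculation gives $\det(f_x^+,f_x^-)\doteq[x]$. Up to units, the other determinants are:

| | $f_b^+$ | $f_b^-$ | $f_c^+$ | $f_c^-$ |
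|---|---|---|---|---|
| $f_a^+$ | $1$ | $[n]$ | $1$ | $[n]$ |
| $f_a^-$ | $[c+n]$ | $[b+n][b+c+n]$ | $[b+n]$ | $[c+n][b+c+n]$ |
| $f_b^+$ | | | $1$ | $[c+n]$ |
| $f_b^-$ | | | $[b+n]$ | $[n][b+c+n]$ |

Call an expression *good* if it is a unit times a product of factors $[(a\pm b\pm c)/2]$. Every entry of the table is good.

**Step 3. A sum over signs.** The curves of $S$ cut $\xi^p$ into essential simple arcs in pairs of pants. Turns around the circles at the ends of an arc contribute only units. Up to such turns, there are two kinds of arcs.

- *An arc from a circle $x$ to a different circle $y$.* It is homotopic to a path in the upper half-plane, so it acts as the identity. By Cramer's rule, the coefficients of $f_x^\pm$ in the basis $f_y^\pm$ have the form $(\text{good})/[y]$.

- *An arc returning to the same circle $x$.* It is homotopic to one turn around another circle $y$, which we may take to be an inner circle. The eigenvalues $\rho_\pm$ of this turn are $q^{(1\mp y)/2}$ or their inverses, so $\rho_+-\rho_-\doteq[y]$. The turn therefore acts as
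$$u\mapsto\rho_-u+(\text{unit})\det(u,f_y^-)\,f_y^+ .$$
In the basis $f_x^\pm$, its off-diagonal entries have the form $(\text{good})/[x]$. Its diagonal entries have the form $(\text{good}+\rho_-[x])/[x]$.

Call these numerators the *arc weights*. They are Laurent polynomials in the $q^{m_Y/2}$. A diagonal entry is used exactly when the crossings at the two ends of a returning arc change the label in opposite directions.

Now consider a crossing of a circle with current label $x$. It contributes the denominator $[x]$ above, and two conversion factors from (7), one on each side. On the second side, the far label is the new label. For an up step $x\to x+1$, the three factors are $1/[x]$, $1$ and $1/[x+1]$. For a down step $x\to x-1$, they are $1/[x]$, $[x]$ and $1$. The last arc ends on the large circle, whose far label is $\Lambda-2$. Absorbing units into the arc weights, we obtain
$$M_{p,\delta}(m)=\frac1{[\Lambda-2]}\sum\ \prod_{\text{arcs}}(\text{arc weight})\prod_{\text{up steps }x\to x+1}\frac1{[x][x+1]}.\tag{8}$$
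The sum runs over all choices of a step $\pm1$ at each crossing such that the steps on each $s$ add up to $2\delta_s$. With (5), this proves (b).

**Step 4. Proof of (c).** Let $|\delta_s|=k_s$ for all $s$. By (5) and (6),
$$M_{1,\delta}(m+\delta)\,g_\delta(m)=M_{2,2\delta}(m).$$
In (8) the right side has a single term, in which all steps on a given curve have the same sign. Its arc weights are therefore all good, and good expressions are nonzero at deep indices. Hence $g_\delta(m)\ne0$.

**Step 5. Proof of (d).** Suppose that $g_{-k+\varepsilon_s}$ vanishes identically. Then (5) and (6) give
$$M_{1,-k+\varepsilon_s}(m-k)\,g_{-k}(m)=M_{2,-2k+\varepsilon_s}(m)\tag{9}$$
for all sufficiently deep $m$. The corresponding points $(q^{m_Y/2})_Y$ are Zariski dense, so (9) is an identity of meromorphic functions of $m\in\mathbb C^{r+1}$.

The weights $\Lambda$ and $\lambda_{s'}$ ($s'\in S$) are affine coordinates on $\mathbb C^{r+1}$. Consider a point where $\lambda_s=2\pi\mathrm i/\log q$ and the other coordinates are real and generic. There $[\lambda_s]=0$ and $q^{\lambda_s/2}=-1$.

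No good expression occurring in (9) vanishes at this point. For a pair of pants adjacent to $s$, the number $q^{(a\pm b\pm c)/2}$ is negative. For any other pair of pants, the exponent is real and involves the generic label $a$.

On the right of (9), each term of (8) has exactly one up step. If it occurs at the $j$-th crossing of $s$, it contributes
$$\frac1{[\lambda_s-j][\lambda_s-j+1]}.$$
Only the term $j=1$ is singular at our point. All its arc weights are good, except possibly that of a returning arc between the first two crossings of $s$. That arc has far label $x=\lambda_s$, so its extra summand $\rho_-[x]$ vanishes at our point. Thus all arc weights of this term are nonzero there, and the right side of (9) has a pole.

The left side is regular at this point. The factor $g_{-k}=M_{1,-k}+M_{-1,-k}$ involves no up steps. In the other factor, $\lambda_s$ is replaced by $\lambda_s-2k_s$, so no denominator vanishes. This contradiction proves (d). ∎

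## 4. A transversal ear gives orthogonal polynomials

**Lemma 5.** *A polynomial in $\mathcal P_N$ that vanishes at all points $x(n)$ with $|n|=N$ is zero.*

*Proof.* We prove a more general statement. Take any rooted tree with $r+1$ vertices. For an edge $t$, let $\ell_t(n)$ be the sum of $n$ over the vertices that $t$ separates from the root. Let $x_t(n)=\phi_t(\ell_t(n))$, with each $\phi_t$ injective. The lemma is the case of the tree dual to $T$.

We use induction on $r+N$. The cases $r=0$ and $N=0$ are trivial. Otherwise choose a leaf $Y$ other than the root, with edge $t$. The points with $n_Y=0$ form the configuration of the tree with $Y$ deleted. So the polynomial vanishes on the hyperplane $x_t=\phi_t(0)$ and is divisible by $x_t-\phi_t(0)$.

The quotient has degree at most $N-1$ and vanishes at the points with $n_Y\ge1$. These form a configuration of level $N-1$, with some of the functions $\phi$ shifted by one. So the quotient is zero. ∎

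**Lemma 6.** *Consider pairs $(T,\sigma)$, where $\sigma$ is an oriented simple arc joining two punctures and crossing each curve of the scheme $T$ exactly once. Any two such pairs are related by an orientation-preserving homeomorphism permuting the punctures. The core of an ear transversal to $T$ is such an arc.*

*Proof.* The arc traverses every edge of the dual tree once. So the pants of $T$ form a chain, and $\sigma$ crosses each of them in one arc joining two different boundary components or punctures. A pair of pants with such an oriented arc is unique up to orientation-preserving homeomorphism. These homeomorphisms can be glued along the chain.

For the last statement, each curve of $T$ meets the ear in one essential arc, which separates the two punctures. These arcs are disjoint and parallel, so the core can be drawn to cross each of them once. ∎

**Proof of (3) ⇒ (2) in Theorem 1.** Let $Y$ be a transversal ear with rim $s$. A fan, together with the gap at its apex, is a pair as in Lemma 6. By rotating the polygon, any puncture of this model can be placed at $\infty$. Hence, after applying a braid, we may assume that the polygon has consecutive vertices $z_0,\dots,z_d$, that $T$ is the fan at $z_0$, and that $Y$ is the triangle $z_0z_1z_d$. The curves of $S$ other than $s$ need not be round.

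Let $G_k$ be the span of the $e^S_m$ with $m_Y=N-k$. The $G_k$ are the eigenspaces of $\Omega_s$ in $H_N$. We have $G_0=\mathbb Re$ for a single vector $e$, and
$$\dim(G_0\oplus\dots\oplus G_k)=\binom{k+r}r .$$
By Proposition 4(a), $\Omega_tG_k\subset G_{k-1}\oplus G_k\oplus G_{k+1}$ for every $t\in T$. Hence
$$\mathcal P_k(\Omega_T)\,e\subset G_0\oplus\dots\oplus G_k.\tag{10}$$

We claim that every coordinate of $e$ in the $T$-basis is nonzero. We use successive rebracketings, as in [1, 4]. The vector $e$ is also a basis vector for the fan at $z_1$, with entry $N$ on $Y$ and $0$ on the other triangles. For $j=d,d-1,\dots,3$, flip the diagonal $z_1z_j$ to $z_0z_{j-1}$.

Before this flip, the triangle $z_0z_1z_j$ has some entry $N'$, and $z_1z_{j-1}z_j$ has entry $0$. By (F3), every splitting of $N'$ between the two new triangles occurs with a nonzero coefficient. The entry on $z_0z_{j-1}z_j$ never changes again. So each index $n$ of $T$ is reached in exactly one way, with a nonzero coefficient. This proves the claim.

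By the claim and Lemma 5, the map $P\mapsto P(\Omega_T)e$ is injective on $\mathcal P_N$. Comparing dimensions shows that (10) is an equality. Thus $(T,S)$ is polynomial, and $\deg P_m=N-m_Y$.

Since $T$ and $s$ are round, their Casimir operators are self-adjoint for the tensor product inner product. In particular, the $G_k$ are mutually orthogonal. Put $w(n)=\langle e,e^T_n\rangle^2/\|e^T_n\|^2>0$. Then
$$\sum_nw(n)\,P(x(n))\,P'(x(n))=\langle P(\Omega_T)e,\;P'(\Omega_T)e\rangle ,$$
which gives the stated orthogonality. ∎

## 5. Polynomiality forces a transversal ear

The implication (2) ⇒ (1) is trivial. We now prove (1) ⇒ (3). The idea is that large shifts in the recurrence relations would produce too many polynomials of small degree.

Let $N$ run through infinitely many levels at which $(T,S)$ is polynomial, with bases $m^\circ=m^\circ(N)$. Write $\deg m=\deg P_m$. All constants below are independent of $N$. Put
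$$K=\bigcup_{t\in T}\big\{\delta\in\mathbb Z^S:\ |\delta_s|=i(t,s)/2\text{ for all }s\big\},\qquad Q=\operatorname{conv}K .$$
The definition of polynomiality and Proposition 4(a) give
$$\deg m'\le\deg m+1\quad\text{if }e_{m'}\text{ occurs in some }\Omega_te_m,\tag{11}$$
$$m-m^\circ\in(\deg m)\,Q,\tag{12}$$
$$\#\{m:\deg m\le j\}=\binom{j+r}r\qquad(0\le j\le N).\tag{13}$$
By (12), $Q$ spans $\mathbb R^S$. So $Q$ is the unit ball of a norm $\|\cdot\|$, and every $s\in S$ meets some $t\in T$.

**Lemma 7.** *There is a constant $C_1$ such that, for large $N$, every $C_1$-deep $m$ satisfies $\deg m\le\|m-m^\circ\|+C_1$.*

*Proof.* Let $L\subset\mathbb Z^S$ be the subgroup generated by $K$. It has finite index $h$.

*Moving within a class modulo $L$.* Let $m-m'\in L$. Write $m-m'=\sum_{\kappa\in K}a_\kappa\kappa$ with $a_\kappa\ge0$ and $\sum a_\kappa=\|m-m'\|$. The remainder $m-m'-\sum\lfloor a_\kappa\rfloor\kappa$ lies in a fixed finite subset of $L$. It is therefore a sum of boundedly many elements of $K$.

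Choose a positive integer $J\ge\max a_\kappa$. Walk from $m'$, by steps in $K$, through the points $m'+\sum\lfloor ja_\kappa/J\rfloor\kappa$ for $j=0,\dots,J$, and then add the remainder. This walk stays within a bounded distance of the segment from $m'$ to $m$. By Proposition 4(c) and (11), there is a constant $C_2$ such that
$$\deg m\le\deg m'+\|m-m'\|+C_2\tag{14}$$
whenever $m$ and $m'$ are $C_2$-deep and congruent modulo $L$.

*Reaching every class.* For each $s\in S$, choose a curve $t\in T$ meeting $s$. Let $F_s=g_{-k+\varepsilon_s}$ be the nonzero rational function given by Proposition 4(d) for $\gamma=t$. If $m$ is deep enough and $F_s(m)\ne0$, the two steps $-k+\varepsilon_s$ and $k$ show that $\deg(m+\varepsilon_s)\le\deg m+2$.

The integer zeros of a nonzero Laurent polynomial in the $q^{m_Y/2}$ lie in finitely many affine hyperplanes of $\mathbb R^{r+1}$. Indeed, at a zero the two largest terms have comparable absolute values. Since $0<q<1$, this confines one of finitely many nonzero integer linear forms in $m$ to a bounded set.

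Call $m$ *regular* if, for all $y\in\{0,\dots,h-1\}^S$, the index $m+y$ is deep enough for both arguments above and all $F_s(m+y)$ are nonzero. The irregular indices lie in finitely many fixed affine hyperplanes. For large $N$, none of these is the hyperplane $|m|=N$. So only $O(j^{r-1})$ irregular indices lie within distance $j$ of $m^\circ$, uniformly in $N$.

By (12) and (13), for a sufficiently large fixed $j$ there is a regular $m$ with $\deg m\le j$. The indices $m+y$ are $C_2$-deep, have degree at most $j+2rh$, and represent all classes modulo $L$. By (12), they lie at bounded distance from $m^\circ$. Using them as $m'$ in (14) proves the lemma. ∎

**The limit shape.** Let $\Delta=\{m\in\mathbb R_{\ge0}^{r+1}:|m|=1\}$. In the coordinates $\ell_s$ it has volume $1/r!$. Pass to a subsequence along which $m^\circ/N\to\bar m\in\Delta$.

Apply (13) with $j=\lfloor N/2\rfloor$, and count lattice points using Lemma 7. In the limit,
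$$\operatorname{vol}\big((\bar m+\tfrac12Q)\cap\Delta\big)\le2^{-r}\operatorname{vol}\Delta .$$
On the other hand, all degrees are at most $N$, so (12) gives $\Delta\subset\bar m+Q$. Hence the convex body on the left contains $\bar m+\frac12(\Delta-\bar m)$, whose volume is $2^{-r}\operatorname{vol}\Delta$. Therefore
$$(\bar m+\tfrac12Q)\cap\Delta=\bar m+\tfrac12(\Delta-\bar m).$$
It follows that
$$y\in Q\ \text{ and }\ \bar m+\epsilon y\in\Delta\text{ for some }\epsilon>0\quad\Longrightarrow\quad\bar m+y\in\Delta.\tag{15}$$
Indeed, by the preceding equality any such $\epsilon\le\frac12$ can be doubled.

Choose a pair of pants $Y$ of $S$ with $\bar m_Y>0$, and let $t\in T$. Let $y$ be the shift that, for each boundary curve $s$ of $Y$, transfers the amount $i(t,s)/2$ from $Y$ to its neighbour across $s$. Then $y_s=\pm i(t,s)/2$ on these curves and $y_s=0$ on the others, so $y\in Q$. Only the entry at $Y$ decreases, so (15) applies and gives
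$$\sum_{s\subset\partial Y}i(t,s)\le2\bar m_Y\le2\qquad\text{for every }t\in T.\tag{16}$$

**Every $t\in T$ meets $\partial Y$.** Suppose that some $t$ does not. Then there is a scheme $S'$ that contains $t$ and has $Y$ as a pair of pants. The entry at $Y$ is determined by $N$ and the Casimir eigenvalues on $\partial Y$. So $e_{m^\circ}$ is a combination of vectors $e^{S'}_{m'}$ with $m'_Y=m^\circ_Y$, and $m^\circ_Y>0$ for large $N$.

If $Y$ is inside $t$, all these indices have $\ell_t(m')>0$. Otherwise they all have $\ell_t(m')<N$. In either case, $e_{m^\circ}$ has no component in one of the eigenspaces of $\Omega_t$. This contradicts $\mathcal P_N(\Omega_T)e_{m^\circ}=H_N$.

**$Y$ is a transversal ear.** Put $T$ and $S$ in minimal position. By (16), each $t\in T$ meets $Y$ in exactly one essential arc. Intersection numbers are even, so both ends of this arc lie on the same boundary curve. Two such arcs based on different boundary curves of a pair of pants must intersect. The curves of $T$ are disjoint, so they all cross the same boundary curve $s$ of $Y$, exactly twice, and miss the others.

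Every curve of $S$ meets some curve of $T$. So $Y$ has no boundary curve other than $s$, and it is an ear transversal to $T$. This proves (1) ⇒ (3).

**There are no other bases.** Suppose that, for infinitely many $N$, there is a base not of the form stated in Theorem 1. Apply the argument above to these bases. It gives a transversal ear $Y$ and a base $m^\circ$ with $1\le j<N$, where $j=N-m^\circ_Y$.

In the notation of Section 4, $u=e_{m^\circ}$ lies in $G_j$, and $u=P(\Omega_T)e$ with $\deg P=j$. The space $U=\mathcal P_1(\Omega_T)u$ has dimension $r+1$. It is spanned by $S$-basis vectors, so it is the direct sum of its intersections with the $G_k$.

The $r$ polynomials $x_tP$ are independent modulo $\mathcal P_j$. Thus $U\cap G_{j+1}$ has dimension $r$, and $U\subset G_j\oplus G_{j+1}$. By self-adjointness, $u$ is orthogonal to $\mathcal P_1(\Omega_T)(G_0\oplus\dots\oplus G_{j-1})$. This space equals $G_0\oplus\dots\oplus G_j$, which contains $u$. This contradiction completes the proof of Theorem 1. ∎

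## 6. Polynomiality in both directions

**Proof of Theorem 2(a).** The curve $\gamma_{2,d}$ is the rim of an ear of $S_0$ transversal to $T_0$. The curve $\gamma_{1,2}$ is the rim of an ear of $T_0$ transversal to $S_0$. Every $\beta\in B_r$ fixes both curves, so both statements remain true with $\beta S_0$ in place of $S_0$. Condition (3) of Theorem 1 is invariant under homeomorphisms. This proves sufficiency.

Conversely, suppose that $S$ has an ear transversal to $T$, with core $\sigma$, and that $T$ has an ear transversal to $S$, with core $\tau$. The arc $\sigma$ crosses the rim of the second ear once, so exactly one of its endpoints lies in that ear. By Lemma 6, we may assume that $T=T_0$, that this endpoint is the puncture $1$, and that $\sigma$ is the real ray from $1$ to $-\infty$. The second ear is then the pair of pants of $T_0$ containing $1$, so $\tau$ is the segment from $1$ to $2$.

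Now apply Lemma 6 to $(S_0,\tau)$ and $(S,\tau)$. It gives an orientation-preserving homeomorphism $\psi$ that preserves the oriented arc $\tau$ and satisfies $\psi S_0=S$. In both schemes, the pair of pants containing $1$ is the ear with core $\sigma$. So $\psi$ also fixes $\infty$ and preserves $\sigma$ up to isotopy.

After an isotopy, $\psi$ is the identity on a neighbourhood of $\sigma\cup\tau$. The complement of this neighbourhood is a disc containing $3,\dots,d$. Hence $\psi$ is induced by an element of $B_r$.

**Proof of (b).** All the schemes $\beta S_0$ share the ear containing $1$ and $\infty$. They therefore share the vector $e$, the isomorphism $\mathcal P_N\to H_N$ and the weight $w$. For $\beta=1$, the main theorem of [1] identifies $w$, up to a constant, with the Gasper–Rahman weight.

If $\beta S_0\ne\beta'S_0$, some curve of one scheme meets a curve of the other. By Proposition 4(c), its Casimir operator is not diagonal in the other basis for large $N$. So the two bases differ, even up to order and scaling.

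It remains to show that $\beta S_0=S_0$ implies $\beta=1$. Such a braid fixes each curve of $S_0$, and hence each puncture. It is therefore a product of Dehn twists,
$$\beta=D_{1,d}^{\,p}\prod_{j=3}^dD_{2,j}^{\,p_j},$$
where $D_{i,j}$ is the full twist on the strands $i,\dots,j$. In $B_r$, strands 1 and 2 have linking number zero with all other strands. Strand 1 gives $p=0$. Strand 2 gives $p_j+\dots+p_d=0$ for every $j$. Hence $\beta=1$.

**Proof of (c).** Apply $\Omega_t$ and $\Omega_s$ to $e^S_m=\sum_nR_m(n)e^T_n$. This gives
$$x_t(n)R_m(n)=\sum_\delta g^t_\delta(m)\,R_{m+\delta}(n)\qquad(t\in T),$$
$$x_s(m)R_m(n)=\sum_\delta g^s_\delta(n-\delta)\,R_m(n-\delta)\qquad(s\in S).$$
Here $g^t$ and $g^s$ are the coefficients from Proposition 4 in the $S$-basis and the $T$-basis respectively. Substituting $R_m=R_{m^\circ}P_m$ gives the equations for $P_m$.

By Proposition 4(a) and (c), the largest shift of $\ell_s$ in the first equation, and of $\ell_t$ in the second, is exactly $i(s,t)/2$ for large $N$. For $d\ge4$, take $\beta=D_{3,4}^{\,j}$. The curves $\gamma_{2,3}$ and $\gamma_{1,3}$ are disjoint, and each meets $\gamma_{3,4}$ twice. So $i(\beta\gamma_{2,3},\gamma_{1,3})=4|j|$ by [11, Proposition 3.4], and the shifts are unbounded. ∎

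**Proof of Corollary 3.** The rim of an ear of a triangulation cuts off one vertex. The diagonals crossing it are exactly those at that vertex. A triangulation has such an ear precisely when it has no diagonal at that vertex. So Theorem 1 gives the first statement.

The ears of a fan lie at the two neighbours of its apex. Hence polynomiality in both directions means that $T$ and $S$ are fans at adjacent vertices. These pairs are the dihedral images of $(T_0,S_0)$. ∎
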